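\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,epigraph}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Homeo}{\mathrm{Homeo}}
\newcommand{\Diff}{\mathrm{Diff}}
\newcommand{\scl}{\mathrm{scl}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\wt}{\widetilde}

\title{\bf Coloured annuli and the stable commutator length\\ of subsurface homeomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Jia and Long proved that every non-sporadic essential subsurface, and every essential once-bordered torus, in a closed oriented surface \(S\) of genus at least two is preserved by an element with positive stable commutator length in \(\Homeo_0(S)\). We give a short elementary proof. The element is a product of three shears supported in the subsurface, and it is detected by a \(C^0\)-continuous quasi-morphism that counts annuli in which two curves twist around each other. No curve graph, hyperbolic space or pseudo-Anosov map is used. The proof also covers four-holed spheres and gives the universal lower bound \(1/40\).
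\end{abstract}

\tableofcontents

\section{Introduction}

\epigraph{\it Simplify, simplify.}{Henry David Thoreau,\\ \textit{Walden (1854)}}

Many quasi-morphisms are obtained by counting. One counts a pattern along the way from \(x\) to \(y\), subtracts the count from \(y\) to \(x\), and checks that the result nearly cancels around every triangle. Brooks \cite{Brooks} did this on trees, and Bestvina and Fujiwara \cite{BF} did it for very general actions on Gromov hyperbolic spaces.

Let \(S\) be a connected closed oriented surface of positive genus, and let \(\Homeo_0(S)\) be the group of its homeomorphisms isotopic to the identity. Bowden, Hensel and Webb \cite{BHW} found the first unbounded quasi-morphisms on this group and on \(\Diff_0(S)\), settling a question of Burago, Ivanov and Polterovich \cite{BIP}. They proved that the fine curve graph is hyperbolic and applied \cite{BF} to it. Further elements of positive stable commutator length were found by Choi \cite{Choi}, including some that fix an open set pointwise, and on the torus by Hensel and Le Roux \cite{HLR}.

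In this paper we count directly on the surface, without building a space for the group to act on.

\subsection{Quasi-morphisms and subsurfaces}

A homeomorphism supported in a proper essential subsurface \(\Sigma\) fixes a vertex of the fine curve graph, so the quasi-morphisms of \cite{BHW} vanish on it. Jia and Long \cite{JL} showed that such a homeomorphism can nevertheless have positive stable commutator length, provided that \(S\) has genus at least two and \(\Sigma\) is non-sporadic or a once-bordered torus. We prove their theorem in the following slightly stronger form. Write \(\Diff_0(\Sigma;\partial\Sigma)\) for the group of time-one maps of smooth isotopies of \(S\) that start at the identity and are compactly supported in the interior of \(\Sigma\).

\begin{theorem}\label{thm:main}
Let \(S\) be a connected closed oriented surface of positive genus and put \(G=\Homeo_0(S)\). Let \(\Sigma\subseteq S\) be an essential subsurface other than an annulus or a pair of pants. Then there are a \(C^0\)-continuous homogeneous quasi-morphism \(\varphi\colon G\to\R\) of defect at most \(30\) and an element \(g\in\Diff_0(\Sigma;\partial\Sigma)\) with \(\varphi(g)\geq 3/2\). In particular, \(\varphi\) is unbounded, \(g(\Sigma)=\Sigma\), and
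\[\scl_G(g)\geq \frac1{40}.\]
\end{theorem}

The proof in \cite{JL} adapts the projection complexes of Bestvina, Bromberg and Fujiwara \cite{BBF} to the \(G\)-orbit of \(\Sigma\). Two members of this orbit may almost coincide, and the axioms of \cite{BBF} fail. Jia and Long therefore develop a theory of \emph{velcrot} subsurfaces and rebuild the projection complex with it. They then blow up its vertices into fine curve graphs, prove that the result is hyperbolic, and apply \cite{BF} to loxodromic elements coming from \cite{BHW}.

Our proof never projects a subsurface to an isotopic one. We fix three isotopy classes of curves in \(\Sigma\), with pairwise positive intersection numbers, and call them \emph{colours}. Two annuli of different colours must cut across each other, however they are placed, and this gives a Behrstock inequality in a few lines. For two curves \(x,y\), we take the greatest length \(N(x,y)\) of an ordered sequence of large twists between \(x\) and \(y\) whose colours run cyclically as \(1,2,3,1,2,3,\dots\). Consecutive colours differ, so the Behrstock inequality suffices to show that \(N(x,y)-N(y,x)\) nearly cancels around triangles. Finally, \(g\) is a product of three shears, one of each colour. The colours along \(g^n\) spell the word \((123)^n\). Read forwards, every letter can be counted; read backwards, only every second letter can.

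Several ingredients come from earlier work. Annular projections are due to Masur and Minsky \cite{MM}. Versions for actual curves, rather than isotopy classes, include the crossing numbers of \cite{BHMMW}, the fine twist numbers of \cite{HLR}, and the projections to embedded annuli used by Dickmann and Shapiro \cite{DS}. Our form of Behrstock's inequality \cite{Behrstock} is proved by Leininger's argument, recorded in \cite{Mangahas} and also used in \cite{JL}. The idea of exploiting the trivial action of \(G\) on isotopy classes is from \cite{BHW}. Our walls and their nesting are modelled on Bowditch's annulus systems \cite{Bowditch}, and joining two chains of walls at bounded cost is a basic device in the work of Petyt and Zalloum \cite{PZ}. Quasi-morphisms that count nested half-spaces in cube complexes appear in \cite{FFT,BFL}. What we add is the cyclic colouring, which replaces both the finiteness axiom of \cite{BBF} and the independence condition of \cite{BF}. We use no theorem from these papers: the only inputs are the textbook facts recalled in Section~\ref{sec:prelim}.

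\subsection{Quasi-trees and the space of quasi-morphisms}

Jia and Long also prove that \(\Homeo_0(S)\) acts coboundedly on an unbounded quasi-tree. By \cite[Lemma~4.15]{ABO}, any non-zero homogeneous quasi-morphism gives such an action, and so we obtain the following.

\begin{corollary}\label{cor:tree}
In the setting of Theorem~\ref{thm:main}, the group \(G\) acts coboundedly by isometries on an unbounded quasi-tree on which \(g\) is loxodromic.
\end{corollary}

This quasi-tree is a quasi-line. We do not reconstruct the fine projection complex itself, nor do we treat the results of \cite{JL} on asymptotic dimension.

The Bestvina--Fujiwara method produces infinitely many independent quasi-morphisms at once. So does ours, on varying the meaning of a ``large'' twist.

\begin{theorem}\label{thm:dim}
In the setting of Theorem~\ref{thm:main}, there are infinitely many \(C^0\)-continuous homogeneous quasi-morphisms on \(G\) whose restrictions to \(\Diff_0(\Sigma;\partial\Sigma)\) are linearly independent.
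\end{theorem}

For \(\Sigma=S\), this gives an elementary proof of the main theorem of \cite{BHW}. The proof of Theorem~\ref{thm:main} is complete at the end of Section~\ref{sec:shears}, and the last two statements are proved in Section~\ref{sec:further}.

\section{Preliminaries}\label{sec:prelim}

We collect here the standard facts that will be used. Throughout, \(S\), \(G\) and \(\Sigma\) are as in Theorem~\ref{thm:main}, and \(G\) carries the \(C^0\)-topology.

\subsection{Quasi-morphisms and stable commutator length}\label{subsec:qm}

A map \(\mu\colon G\to\R\) is a \emph{quasi-morphism} if its \emph{defect}
\[D(\mu)=\sup_{f,h\in G}|\mu(f)+\mu(h)-\mu(fh)|\]
is finite. Its \emph{homogenisation} \(\varphi(h)=\lim_{n\to\infty}\mu(h^n)/n\) is then a quasi-morphism which is \emph{homogeneous}, that is, \(\varphi(h^n)=n\varphi(h)\) for all \(n\in\Z\). Moreover,
\begin{equation}\label{eq:homog}
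|\varphi-\mu|\leq D(\mu)\qquad\text{and}\qquad D(\varphi)\leq 2D(\mu);
\end{equation}
see \cite[Lemmas~2.21 and~2.58]{Calegari}.

For \(h\in[G,G]\), let \(\mathrm{cl}_G(h)\) be the least number of commutators with product \(h\), and put \(\scl_G(h)=\lim_{n\to\infty}\mathrm{cl}_G(h^n)/n\). This applies to every \(h\in\Diff_0(S)\), because that group is perfect \cite{Thurston}. The easy half of Bavard duality \cite{Bavard}, \cite[Theorem~2.70]{Calegari} states that every homogeneous quasi-morphism \(\varphi\) satisfies
\begin{equation}\label{eq:bavard}
|\varphi(h)|\leq 2D(\varphi)\,\scl_G(h).
\end{equation}

\subsection{Curves and annuli}

A \emph{curve} is a topologically embedded circle in \(S\) that does not bound a disc. It is an actual subset of \(S\), not an isotopy class. An \emph{essential subsurface} is a compact connected subsurface all of whose boundary components are curves; we allow \(S\) itself. By an \emph{annulus} we always mean an essential subsurface homeomorphic to \(S^1\times[0,1]\). Two curves \(x,y\) \emph{overlap} if the geometric intersection number \(i(x,y)\) of their isotopy classes is positive. A curve overlaps an annulus if it overlaps its boundary curves.

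\begin{lemma}\label{lem:four}
The interior of \(\Sigma\) contains four smooth curves which are pairwise transverse and pairwise overlapping.
\end{lemma}

\begin{proof}
If \(\Sigma\) has positive genus, take curves \(a,b\) in it that meet once, transversely. Otherwise \(\Sigma\) is planar with at least four boundary components. Take \(a,b\) meeting transversely twice, with a component of \(\partial\Sigma\) in each of the four regions of \(\Sigma\setminus(a\cup b)\). In both cases \(a\) and \(b\) form no bigon in \(S\), so \(i(a,b)>0\) \cite[Proposition~1.7]{FM}. The Dehn twist \(T_a\) satisfies \(i(T_a^kb,b)=|k|\,i(a,b)^2\) \cite[Proposition~3.2]{FM}. It remains to put \(b\), \(T_ab\), \(T_a^2b\), \(T_a^3b\) in general position.
\end{proof}

Give \(S\) a metric of constant curvature, so that its universal cover \(\wt S\) is the hyperbolic or Euclidean plane. Every curve is the image of a simple closed geodesic under some \(h\in G\); see \cite{Epstein} and \cite[\S1.2]{FM}. Lifting an isotopy from the identity to \(h\) gives a homeomorphism \(\wt h\) of \(\wt S\) which commutes with the deck group, and hence moves points a bounded distance.

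A \emph{lift} of a curve or an annulus is a component of its preimage in \(\wt S\). A lift of a curve is a properly embedded line. A lift of an annulus is the closed strip between two such lines, and its stabiliser in the deck group is infinite cyclic.

\begin{lemma}\label{lem:lifts}
Suppose that a curve \(x\) overlaps an annulus \(A\). There are lifts \(\wt x\) and \(\wt A\) with the following properties, where \(\tau\) generates the stabiliser of \(\wt A\).
\begin{enumerate}[label=\textup{(\arabic*)},nosep]
\item The line \(\wt x\) meets both boundary lines of \(\wt A\).
\item The lines \(\tau^k\wt x\), \(k\in\Z\), are pairwise disjoint, and \(\tau^k\wt x\) separates \(\tau^{k-1}\wt x\) from \(\tau^{k+1}\wt x\).
\end{enumerate}
\end{lemma}

\begin{proof}
Simple closed geodesics isotopic to the core of \(A\) and to \(x\) have lifts \(\ell\) and \(\ell'\) that meet transversely. Let \(\wt A\) and \(\wt x=\wt h\ell'\) be the corresponding lifts of \(A\) and \(x\). Then \(\tau\) is a translation along \(\ell\).

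Each boundary line of \(\wt A\) is \(\tau\)-invariant, and so separates the points far from \(\ell\) on one side from those far from \(\ell\) on the other. The line \(\wt x\) contains points of both kinds, which gives (1). The lines \(\tau^k\ell'\) are distinct lifts of a simple geodesic, and they cross \(\ell\) in the order of their indices. Thus (2) holds for \(\ell'\). Applying \(\wt h\), which commutes with \(\tau\), gives (2) for \(\wt x\).
\end{proof}

\section{Twisting in annuli}\label{sec:twist}

This section defines the relative twisting of two curves in an annulus and proves the inequality on which everything else rests. No transversality is assumed.

\subsection{Projection distance}

An arc \emph{spans} an annulus or a strip if it has one endpoint on each boundary component and otherwise lies in the interior. An arc in \(\wt S\) that meets both boundary lines of a strip contains a spanning arc, namely a minimal subarc joining the two lines.

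If a subarc of a lift of \(x\) spans a lift of \(A\), then none of its other points has the same image in \(S\) as its first endpoint. It therefore projects injectively to a subarc of \(x\) spanning \(A\). By Lemma~\ref{lem:lifts}(1), every curve overlapping \(A\) contains such an arc. It contains only finitely many, since they have disjoint interiors and diameters bounded below.

Let \(\alpha,\beta\) span \(A\). Lift them to arcs \(\wt\alpha,\wt\beta\) in one strip \(\wt A\), with stabiliser \(\langle\tau\rangle\), and put
\[\delta_A(\alpha,\beta)=1+\#\{k\in\Z:\wt\alpha\cap\tau^k\wt\beta\neq\emptyset\}.\]
This number is finite, symmetric, independent of the lifts, and at most \(1+|\alpha\cap\beta|\).

The lifts of \(\beta\) cut \(\wt A\) into a row of compact pieces. As \(\wt\alpha\) is connected, the lifts that it meets are consecutive. Hence \(\delta_A(\alpha,\beta)\) is the least \(n\geq1\) such that \(\wt\alpha\) lies strictly between \(\wt\beta\) and \(\tau^n\wt\beta\) for some choice of \(\wt\beta\). If in turn \(\wt\beta\) lies strictly between \(\wt\gamma\) and \(\tau^{n'}\wt\gamma\), then \(\wt\alpha\) lies strictly between \(\wt\gamma\) and \(\tau^{n+n'}\wt\gamma\). So \(\delta_A\) satisfies the triangle inequality.

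\begin{definition}[Projection distance]
For curves \(x,y\) overlapping \(A\), put
\[d_A(x,y)=\max\{\delta_A(\alpha,\beta):\ \alpha\subset x\text{ and }\beta\subset y\text{ span }A\}.\]
\end{definition}

The function \(d_A\) is symmetric and satisfies the triangle inequality, and \(d_{hA}(hx,hy)=d_A(x,y)\) for all \(h\in G\). Furthermore,
\begin{equation}\label{eq:basic}
d_A(x,y)\leq 1+|x\cap y|\qquad\text{and}\qquad d_A(x,x)\leq2.
\end{equation}
The second bound follows from the first by the triangle inequality through a curve disjoint from and isotopic to \(x\).

\subsection{Behrstock inequality}

\begin{proposition}\label{prop:behrstock}
Let \(a\) and \(b\) be boundary curves of annuli \(A\) and \(B\), respectively. If the curves \(a,b,x\) overlap pairwise, then
\[\min\{d_A(x,b),\,d_B(x,a)\}\leq5.\]
\end{proposition}

\begin{proof}
Suppose that \(d_A(x,b)\geq6\). Apply Lemma~\ref{lem:lifts} to \(b\) and \(A\), obtaining \(\wt b\), \(\wt A\) and \(\tau\). Let \(\wt\beta\subset\wt b\) span \(\wt A\), and let \(\beta\subset b\) be its image. Since \(d_A(b,b)\leq2\), some arc \(\xi\subset x\) spanning \(A\) has \(\delta_A(\xi,\beta)\geq4\). A lift \(\wt\xi\subset\wt A\) therefore meets three consecutive lifts of \(\beta\). We choose this lift so that it meets \(\tau^{-1}\wt b\) and \(\tau\wt b\).

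Let \(\wt B\) be the lift of \(B\) with \(\wt b\) in its boundary. It contains only one lift of \(b\), so it is disjoint from \(\tau^{-1}\wt b\) and \(\tau\wt b\). By Lemma~\ref{lem:lifts}(2), these two lines lie on opposite sides of \(\wt B\). Hence the interior of \(\wt\xi\) contains an arc spanning \(\wt B\).

The image \(\xi'\subset x\) of this arc spans \(B\) and lies in the interior of \(A\), so it misses \(a\). Thus \(\delta_B(\xi',\alpha)=1\) for every \(\alpha\subset a\) spanning \(B\), and \(d_B(x,a)\leq d_B(x,x)+1\leq3\).
\end{proof}

\section{Chains of walls}\label{sec:walls}

We now turn Proposition~\ref{prop:behrstock} into a quasi-morphism on \(G\).

\subsection{Construction}

Call the curves of Lemma~\ref{lem:four} \(o,c_1,c_2,c_3\), with indices in \(\Z/3\Z\), and let \(X=G\cdot o\). An annulus has \emph{colour} \(i\in\Z/3\Z\) if its boundary curves are isotopic to \(c_i\). The group \(G\) preserves colours. Every curve in \(X\) overlaps every coloured annulus, and the boundary curves of two annuli of different colours overlap. Fix a constant \(K\geq10\).

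\begin{definition}[Wall]
A \emph{wall} \(W\) consists of a colour \(i\) and an ordered pair of subsets \(W^-,W^+\subset X\), its \emph{sides}, such that some annulus \(A\) of colour \(i\) satisfies
\[d_A(x,y)>K\qquad\text{for all }x\in W^-,\ y\in W^+.\]
We say that \(A\) \emph{carries} \(W\).
\end{definition}

The two sides are disjoint by \eqref{eq:basic}, but they need not cover \(X\). The group \(G\) acts on the set of walls.

\begin{lemma}\label{lem:nocross}
Let \(W\) be a wall and \(B\) an annulus of another colour. Then one side of \(W\) has \(d_B\)-diameter at most \(10\). Consequently, if \(W\) and \(V\) are walls of different colours, then some side of \(W\) is disjoint from some side of \(V\).
\end{lemma}

\begin{proof}
Let \(A\) carry \(W\), and let \(a,b\) be boundary curves of \(A,B\). The set \(\{x\in X:d_A(x,b)\leq5\}\) has \(d_A\)-diameter at most \(10\leq K\), so it misses a side of \(W\). By Proposition~\ref{prop:behrstock}, every \(x\) in that side has \(d_B(x,a)\leq5\). This proves the first claim. If \(B\) carries \(V\), a set of \(d_B\)-diameter at most \(10\) cannot meet both sides of \(V\).
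\end{proof}

\begin{definition}[Chain]
A \emph{chain} of length \(n\) is a sequence of walls \((W_1,\dots,W_n)\) such that, for each \(j<n\),
\begin{enumerate}[label=(C\arabic*),nosep,leftmargin=4em]
\item \(W_j^+\cup W_{j+1}^-=X\);
\item the colour of \(W_{j+1}\) is the colour of \(W_j\) plus \(1\), in \(\Z/3\Z\).
\end{enumerate}
The chain \emph{runs from} \(P\subset X\) \emph{to} \(Q\subset X\) if \(P\subset W_j^-\) and \(Q\subset W_j^+\) for all \(j\). Let \(N(P,Q)\) be the supremum of the lengths of such chains, the empty chain included.
\end{definition}

The function \(N\) is \(G\)-invariant. We omit braces around singletons. Condition (C1) and the disjointness of sides give
\begin{equation}\label{eq:nested}
W_j^-\subset X\setminus W_j^+\subset W_{j+1}^-\qquad\text{and}\qquad W_{j+1}^+\subset W_j^+ .
\end{equation}

\subsection{Tripods}

In a tree, the segment from \(x\) to \(z\) splits into two parts at the point where \(y\) branches off. Chains behave in the same way.

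\begin{proposition}\label{prop:tripod}
For all \(x,y,z\in X\),
\[N(x,z)-1\ \leq\ N(x,\{y,z\})+N(\{x,y\},z)\ \leq\ N(x,z)+4.\]
\end{proposition}

\begin{proof}
Let \((W_1,\dots,W_n)\) run from \(x\) to \(z\). By \eqref{eq:nested}, there is \(p\in\{0,\dots,n\}\) such that \(y\in W_j^+\) exactly when \(j\leq p\), and then \(y\in W_j^-\) for \(j\geq p+2\). So \((W_1,\dots,W_p)\) runs from \(x\) to \(\{y,z\}\), and \((W_{p+2},\dots,W_n)\) runs from \(\{x,y\}\) to \(z\). This proves the first inequality.

For the second, let \((W_1,\dots,W_p)\) run from \(x\) to \(\{y,z\}\), and let \((V_1,\dots,V_q)\) run from \(\{x,y\}\) to \(z\). We must show that \(N(x,z)\geq p+q-4\). Both chains run from \(x\) to \(z\), so we may assume that \(p,q\geq5\).

Choose \(s\in\{2,3,4\}\) so that \(V_s\) has the colour of \(W_p\). Then \(W_p\) and \(V_{s-1}\) have different colours, and
\[x\in W_p^-\cap V_{s-1}^-,\qquad y\in W_p^+\cap V_{s-1}^-,\qquad z\in W_p^+\cap V_{s-1}^+.\]
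By Lemma~\ref{lem:nocross}, the fourth intersection \(W_p^-\cap V_{s-1}^+\) is empty. Therefore
\[X\setminus W_{p-1}^+\ \subset\ W_p^-\ \subset\ X\setminus V_{s-1}^+\ \subset\ V_s^-.\]
So \((W_1,\dots,W_{p-1},V_s,\dots,V_q)\) is a chain. It runs from \(x\) to \(z\) and has length \(p+q-s\geq p+q-4\).
\end{proof}

\begin{lemma}\label{lem:finite}
There is a neighbourhood \(\Omega\) of the identity in \(G\) such that \(N(o,ho)=N(ho,o)=0\) for all \(h\in\Omega\). Moreover, for all \(x,y\in X\), both \(N(x,y)\) and \(\sup_A d_A(x,y)\) are finite, where \(A\) ranges over the coloured annuli.
\end{lemma}

\begin{proof}
Take a curve \(o'\) disjoint from and isotopic to \(o\), and let \(\Omega=\{h\in G:ho\cap o'=\emptyset\}\). By \eqref{eq:basic}, we have \(d_A(o,ho)\leq2\) for all \(h\in\Omega\) and all coloured \(A\). So no wall has \(o\) and \(ho\) in opposite sides, which proves the first claim.

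The connected group \(G\) is generated by \(\Omega\). Hence any \(x,y\in X\) are joined by a finite sequence in \(X\) whose consecutive terms \(u,v\) satisfy \(\sup_A d_A(u,v)\leq2\) and \(N(u,v)=0\). Now use the triangle inequality for \(d_A\) and the inequality \(N(u,w)\leq N(u,v)+N(v,w)+1\), which follows from the first inequality of Proposition~\ref{prop:tripod}.
\end{proof}

\subsection{Application to quasi-morphisms}

\begin{proposition}\label{prop:qm}
The map
\[\mu(h)=N(o,ho)-N(ho,o)\]
is a quasi-morphism on \(G\) with \(D(\mu)\leq15\). Its homogenisation \(\varphi\) has defect at most \(30\) and is \(C^0\)-continuous.
\end{proposition}

\begin{proof}
Given \(f,h\in G\), put \((x,y,z)=(o,fo,fho)\). By invariance of \(N\),
\begin{align*}
\mu(f)+\mu(h)-\mu(fh)={}&\big[N(x,y)+N(y,z)+N(z,x)\big]\\
&-\big[N(y,x)+N(z,y)+N(x,z)\big].
\end{align*}
Apply Proposition~\ref{prop:tripod} to each of the six terms. Both brackets lie in \([T-12,T+3]\), where
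\begin{align*}
T={}&N(x,\{y,z\})+N(y,\{z,x\})+N(z,\{x,y\})\\
&+N(\{y,z\},x)+N(\{z,x\},y)+N(\{x,y\},z).
\end{align*}
Hence \(D(\mu)\leq15\), and \(D(\varphi)\leq30\) by \eqref{eq:homog}.

Continuity follows by a standard argument (compare \cite{Shtern} and \cite[Appendix~A]{BHW}). Fix \(f\in G\) and \(n\geq1\). For \(h\) close enough to \(f\), we have \(f^{-n}h^n\in\Omega\), so \(\mu(f^{-n}h^n)=0\) and \(|\mu(h^n)-\mu(f^n)|\leq15\). By \eqref{eq:homog} and homogeneity, \(|\varphi(h)-\varphi(f)|\leq45/n\).
\end{proof}

\section{A product of three shears}\label{sec:shears}

It remains to find an element supported in \(\Sigma\) on which \(\varphi\) does not vanish.

\subsection{Construction}

Fix an integer \(m\geq5\) such that any two of \(o,c_1,c_2,c_3\) meet in fewer than \(m\) points. From now on, \(K\) is an integer with \(K\geq4m\), and \(M=K+4m\).

For each \(i\in\Z/3\Z\), embed \((\R/\Z)\times[0,2]\) smoothly in the interior of \(\Sigma\) so that \(c_i=(\R/\Z)\times\{0\}\). Then \(A_i=(\R/\Z)\times[0,1]\) is an annulus of colour \(i\). Choose a smooth function \(\rho\) with compact support in \((0,2)\) and \(\rho(1)=1\), and define the \emph{shear}
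\[t_i(\theta,r)=(\theta+M\rho(r),\,r),\]
extended by the identity to \(S\). Scaling \(\rho\) down to zero shows that \(t_i\in\Diff_0(\Sigma;\partial\Sigma)\).

The shear \(t_i\) fixes \(c_i\) pointwise and preserves \(A_i\). It has a lift to \(\wt A_i\) that is the identity on one boundary line and \(\tau^M\) on the other, for a generator \(\tau\) of the stabiliser. So if \(\alpha\subset o\) spans \(A_i\), then a lift of \(t_i\alpha\) meets both \(\wt\alpha\) and \(\tau^M\wt\alpha\). This gives
\begin{equation}\label{eq:shear}
d_{A_i}(o,t_io)>M.
\end{equation}

Reading the indices of \(t_k\), \(c_k\) and \(A_k\) modulo \(3\), put
\[g=t_1t_2t_3,\qquad g_k=t_1t_2\cdots t_k,\qquad x_k=g_ko\qquad(k\geq0),\]
where \(g_0\) is the identity. Thus \(x_0=o\) and \(x_{3n}=g^no\).

\subsection{Counting in both directions}

\begin{lemma}\label{lem:forward}
For each \(n\geq1\), there is a chain \((W_1,\dots,W_n)\) in which \(W_k\) has colour \(k\) modulo \(3\) and satisfies \(x_0,\dots,x_{k-1}\in W_k^-\) and \(x_k,\dots,x_n\in W_k^+\). In particular, \(N(x_0,x_n)\geq n\).
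\end{lemma}

\begin{proof}
Let \(U_k=\{x\in X:d_{A_k}(x,o)\leq2m\}\), which contains \(o\). By Proposition~\ref{prop:behrstock}, every \(x\in X\) satisfies \(d_{A_k}(x,c_{k+1})\leq5\) or \(d_{A_{k+1}}(x,c_k)\leq5\). By \eqref{eq:basic}, both \(d_{A_k}(c_{k+1},o)\) and \(d_{A_{k+1}}(c_k,o)\) are at most \(m\). Hence
\[U_k\cup U_{k+1}=X.\]

By \eqref{eq:shear}, we have \(d_{A_k}(x,y)>M-4m=K\) for all \(x\in U_k\) and \(y\in t_kU_k\). So \(U_k\) and \(t_kU_k\) are the sides of a wall of colour \(k\). Let \(W_k\) be its image under \(g_{k-1}\):
\[W_k^-=g_{k-1}U_k,\qquad W_k^+=g_kU_k.\]
Then \(W_k^+\cup W_{k+1}^-=g_k(U_k\cup U_{k+1})=X\), so these walls form a chain. We have \(x_{k-1}\in W_k^-\) and \(x_k\in W_k^+\), and \eqref{eq:nested} gives the rest.
\end{proof}

\begin{lemma}\label{lem:backward}
For each \(n\geq1\), we have \(N(x_n,x_0)\leq(n+1)/2\).
\end{lemma}

\begin{proof}
The curve \(g_{k-1}c_k=g_kc_k\) meets each of \(x_{k-1}\) and \(x_k\) in fewer than \(m\) points. It overlaps every coloured annulus \(E\) whose colour is not \(k\). So \eqref{eq:basic} gives
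\begin{equation}\label{eq:step}
d_E(x_{k-1},x_k)\leq2m\qquad\text{unless \(E\) has colour \(k\) modulo \(3\)}.
\end{equation}

Let \((V_1,\dots,V_q)\) run from \(x_n\) to \(x_0\), so that \(x_0\in V_j^+\) and \(x_n\in V_j^-\) for all \(j\). Let \(e_j\) be the least index with \(x_{e_j}\in V_j^-\), and let \(s_j\) be the greatest index below \(e_j\) with \(x_{s_j}\in V_j^+\).

We claim that some integer \(k_j\) with \(s_j<k_j\leq e_j\) is congruent modulo \(3\) to the colour of \(V_j\). Otherwise \(e_j-s_j\leq2\), and \eqref{eq:step} gives \(d_E(x_{s_j},x_{e_j})\leq4m\leq K\) for an annulus \(E\) carrying \(V_j\). This contradicts the definition of a wall.

Now let \(j<q\). The curve \(x_{s_j+1}\) is not in \(V_j^+\), so it is in \(V_{j+1}^-\) by (C1). Hence
\[k_{j+1}\leq e_{j+1}\leq s_j+1\leq k_j.\]
By (C2), we also have \(k_{j+1}\equiv k_j+1\pmod 3\), so in fact \(k_{j+1}\leq k_j-2\). All the \(k_j\) lie in \(\{1,\dots,n\}\), and therefore \(2(q-1)\leq n-1\).
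\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take \(\varphi\) from Proposition~\ref{prop:qm} and \(g=t_1t_2t_3\in\Diff_0(\Sigma;\partial\Sigma)\). By Lemmas~\ref{lem:forward} and~\ref{lem:backward},
\[\mu(g^n)=N(x_0,x_{3n})-N(x_{3n},x_0)\geq3n-\frac{3n+1}2.\]
Hence \(\varphi(g)\geq3/2\). Since \(D(\varphi)\leq30\), inequality \eqref{eq:bavard} gives \(\scl_G(g)\geq1/40\).
\end{proof}

\section{Quasi-trees and dimension}\label{sec:further}

We finish with the two further statements of the introduction. For the first, we recall the argument of \cite[Lemma~4.15]{ABO}.

\begin{proof}[Proof of Corollary~\ref{cor:tree}]
Put \(R=\varphi(g)+30\) and \(F=\{h\in G:|\varphi(h)|\leq R\}\), so that \(g\in F\). For any \(h\in G\), there is \(n\in\Z\) with \(|\varphi(h)-n\varphi(g)|\leq\varphi(g)\), and then \(g^{-n}h\in F\). So \(F\) generates \(G\), and every vertex of the associated Cayley graph \(\Gamma\) is within distance \(1\) of \(\langle g\rangle\).

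On a product of \(l\) elements of \(F\), we have \(|\varphi|\leq l(R+30)\). The word length of \(g^n\) therefore lies between \(|n|\varphi(g)/(R+30)\) and \(|n|\). Thus \(n\mapsto g^n\) is a quasi-isometry from \(\Z\) to \(\Gamma\). So \(\Gamma\) is an unbounded quasi-tree on which \(g\) is loxodromic, and \(G\) acts transitively on its vertices.
\end{proof}

\begin{lemma}\label{lem:bounded}
In the setting of Section~\ref{sec:shears}, there is a constant \(L\), depending on \(K\), such that \(d_E(x_0,x_n)\leq L\) for every \(n\geq1\) and every coloured annulus \(E\).
\end{lemma}

\begin{proof}
Each pair \((x_{k-1},x_k)\) is a translate of one of the three pairs \((o,t_io)\). By Lemma~\ref{lem:finite}, there is \(C\) with \(d_E(x_{k-1},x_k)\leq C\) for all \(k\) and \(E\). We show that \(L=20+3C\) works.

Let \(p\leq n\) be the greatest index with \(d_E(x_0,x_p)\leq10\). If \(p\geq n-2\), we are done. Otherwise, choose \(k\in\{p+2,p+3\}\) not congruent to the colour of \(E\), and let \(W_k\) be the wall of Lemma~\ref{lem:forward}. Its side \(W_k^-\) contains \(x_0\) and \(x_{p+1}\), so it has \(d_E\)-diameter greater than \(10\). By Lemma~\ref{lem:nocross}, the side \(W_k^+\) has \(d_E\)-diameter at most \(10\). It contains \(x_{p+3}\) and \(x_n\), whence \(d_E(x_0,x_n)\leq10+3C+10\).
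\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dim}]
Write \(\varphi_K\), \(g_{(K)}\) and \(L(K)\) to show the dependence on \(K\). If \(K'\geq L(K)\), then by Lemma~\ref{lem:bounded} no wall defined with the constant \(K'\) has \(o\) and \(g_{(K)}^no\) in opposite sides. So \(\varphi_{K'}(g_{(K)})=0\).

Choose integers \(4m=K_1<K_2<\cdots\) with \(K_{j+1}\geq L(K_j)\). Then \(\varphi_{K_j}(g_{(K_j)})\geq3/2\), while \(\varphi_{K_l}(g_{(K_j)})=0\) for all \(l>j\). The restrictions of the \(\varphi_{K_j}\) to \(\Diff_0(\Sigma;\partial\Sigma)\) are therefore linearly independent.
\end{proof}

\end{document}
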